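\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=0.9in]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dto}{\Rightarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\title{The Singular Values of L\'evy's Area Matrix at Every Scale}
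\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dela Cruz and Oberhauser showed that the singular values of the matrix of L\'evy's areas of $d$-dimensional Brownian motion are determinantal. For even $d\to\infty$ they found the local limits in the bulk and at a bounded number of indices from either end. We find the limit at every index $k=k(d)$, for both parities of $d$, jointly with the components of the Brownian increment along the singular planes. A transition occurs at $k\asymp\sqrt d$. Below it, the singular values are independent Gaussians, the singular planes are Fourier planes of the path, and the squared components of the increment are deterministic. Above it, the singular values have sine-kernel statistics and the squared components are independent exponential variables. At the transition the limit is a lattice perturbed by a GUE matrix. We also obtain the fluctuations of each singular value and the rate $\log d/d$ in the Cauchy law.
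\end{abstract}
\maketitle

\section{Introduction}
Consider a $d$-dimensional Brownian motion $B$, a time $t>0$, and the skew-symmetric matrix of L\'evy's areas
\[
\bA^{i,j}_t=\frac12\int_0^t\left(B^i_s\,dB^j_s-B^j_s\,dB^i_s\right).
\]

\subsection*{Singular Values and Singular Planes.}
Let $n=\lfloor d/2\rfloor$. Almost surely $\bA_t$ has $n$ positive singular values $\sigma_1>\dots>\sigma_n$, each belonging to a plane in $\R^d$. Write $P_k$ for the projection onto the $k$-th plane and $u_k=|P_kB_t|^2$. We study the normalised quantities
\begin{equation}\label{eq:normalised}
\xi_k=\frac d\pi\operatorname{arccot}\frac{2\sigma_k}t,\qquad
\widehat u_k=\frac{t\,d}{2(4\sigma_k^2+t^2)}\,u_k .
\end{equation}
The $\xi_k$ increase with $k$ and have mean spacing about one. We compare $P_k$ with the projection $\Pi_k$ onto the $k$-th \emph{Fourier plane}, spanned by
\[
X_k=\sqrt{\tfrac2t}\int_0^t\cos\tfrac{(2k-1)\pi s}t\,dB_s,\qquad
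Y_k=\sqrt{\tfrac2t}\int_0^t\sin\tfrac{(2k-1)\pi s}t\,dB_s .
\]

\subsection*{Contributions.}
The local limit theorems of \cite{DO} concern even $d$ and three ranges: $k$ fixed, $k/n$ converging in $(0,1)$, and $n-k$ fixed. We treat every sequence $k=k(d)$.
\begin{enumerate}
\item If $k^2/d\to0$, then
\[
\sqrt d\left(\frac{(2k-1)\pi\sigma_k}{t\,d}-1\right)\dto N(0,1),
\]
and $\widehat u_k\to1$ and $\|P_k-\Pi_k\|\to0$ in probability.
\item If $k^2/d\to\tau\in(0,\infty)$, the points $\xi_i-k+\frac12$ converge to a determinantal point process (DPP) with an explicit kernel $K_\tau$. The limit of $\xi_k-k$ exists and is not Gaussian, so the range in (1) is optimal. With the weights $\widehat u_i$ attached, the points converge to a spectral measure of the lattice $\Z$ perturbed by a GUE matrix.
\item If $k^2/d\to\infty$ and $n-k\to\infty$, the same points converge to the sine process, and
\[
\frac{\xi_k-k}{\sqrt{(\log\kappa_k)/(2\pi^2)}}\dto N(0,1),\qquad \kappa_k:=\frac{k^2(n+1-k)}{d^2}.
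\]
At the hard edge the limit is the even or the odd sine process, according to the parity of $d$. In both cases the $\widehat u_i$ become independent standard exponential variables, independent of $\bA_t$, and $\|P_k\Pi_k\|\to0$.
\item With high probability $\max_k|\xi_k-k|=O(\log d)$. Hence the empirical measure of the singular values is within $O(\log d/d)$ of its absolute Cauchy limit in Kolmogorov distance.
\end{enumerate}
The joint law of the $\sigma_k$ and $u_k$ is posed as an open problem in \cite[Section 6.2]{DO}. Our results give its local limits as $d\to\infty$. They do not give a closed formula for fixed $d$. They also address the question in \cite[Remark 6.1]{DO} of why the singular value decomposition of $\bA_t$ appears to agree with its Fourier expansion: the $k$-th terms agree for $k\ll\sqrt d$ and are asymptotically orthogonal for $k\gg\sqrt d$.

\subsection*{Previous Work.}
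We start from the density and the kernel found by Dela Cruz and Oberhauser \cite{DO}. The idea of expanding this kernel in poles and in Gamma densities is also theirs. Zhao \cite{Zhao} has since extended the global law to general spatial covariances and non-Gaussian rows, with an error $1/d$ for the zeros of the expected characteristic polynomial. The limits obtained there for the random matrix itself are macroscopic.

The process with kernel $K_\tau$ is Dyson Brownian motion started from $\Z$. It was constructed by Johansson \cite{Joh}, and we write its kernel in the form of Katori and Tanemura \cite{KT}. Similar transitions from a lattice to the sine process occur for products of random matrices \cite{ABK,LWW}. Passing from a central limit theorem for counts \cite{CL} to single eigenvalues follows Gustavsson \cite{Gus}. For Hermitian kernels, counts are sums of independent Bernoulli variables \cite{HKPV}. Our kernel is not Hermitian, so we prove this property directly.

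For the singular planes we use the resolvent approach to delocalisation of Erd\H os, Schlein and Yau \cite{ESY}, together with a first moment argument for approximate singular vectors. The latter is related to Kac--Rice computations for eigenvectors, such as \cite{FSS}. For deformed Wigner matrices, Gaussian eigenvector components were obtained by Benigni \cite{Ben} with a dynamical method.

\subsection*{Outline of this Article.}
Section \ref{sec:dpp} prepares the kernel and the counting function. Section \ref{sec:limits} gives the scaling limits of the singular values, and Section \ref{sec:joint} adds the singular planes and the Brownian increment. Section \ref{sec:end} lists what remains open. Appendix \ref{app} contains two Gaussian estimates.

\subsection*{Notation and conventions.}
We write $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm, $\|\cdot\|$ for the operator norm and $\dto$ for convergence in law. Constants $c,C>0$ do not depend on $d\ge2$. The symbols $O_P$ and $o_P$ refer to bounds in probability. Put
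\[
b_j=2j-1,\qquad Z_j=[X_j,Y_j]\in\R^{d\times2},\qquad J=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
\]
The sines and cosines above form an orthonormal basis of $L^2[0,t]$ which block diagonalises the kernel $\frac12\operatorname{sgn}(s'-s)$. Hence the $Z_j$ are independent standard Gaussian matrices and, as recalled in \cite[Remark 6.1]{DO},
\begin{equation}\label{eq:series}
A:=\frac\pi t\bA_t=\sum_{j\ge1}b_j^{-1}Z_jJZ_j^\top,\qquad
\beta:=\frac{\pi}{\sqrt{8t}}B_t=\sum_{j\ge1}b_j^{-1}Y_j .
\end{equation}
We also use the Hermitian matrices $H=iA$ and $M=\sum_jb_j^{-2}Z_jZ_j^\top$. The singular values of $A$ are $x_k=\pi\sigma_k/t$, and $N(s)=\#\{k:x_k>s\}$. Finally,
\[
r(x)=\left|x+\tfrac{i\pi}2\right|,\qquad F(x)=\frac d\pi\arg\left(x+\tfrac{i\pi}2\right),\qquad
\rho(x)=-F'(x)=\frac d{2r(x)^2}.
\]
Then $\xi_k=F(x_k)$ and $\widehat u_k=2\rho(x_k)|P_k\beta|^2$. For $x\ge0$ we have $\rho(x)\asymp F(x)^2/d$.

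\section{The Determinantal Point Process}\label{sec:dpp}
We use two results from \cite{DO}. By \cite[Corollary 2.4]{DO}, the unordered $x_k$ have a density proportional to
\begin{equation}\label{eq:density}
\det\left[x_j^{2(i-1)}\right]\det\left[\sech(x_j)^{2(i-1)}\right]\prod_{j=1}^n w_d(x_j),
\end{equation}
where $w_d(x)$ is $\sech x$ for even $d$ and $x\tanh x\sech x$ for odd $d$. By \cite[Theorem 4.3]{DO}, they form a DPP on $\R_+$ with kernel
\begin{equation}\label{eq:kernel}
K(x,y)=\frac2\pi\sum_{\substack{0\le j<d\\ j\equiv d\ (\mathrm{mod}\ 2)}}\re\left[\left(x+\tfrac{i\pi}2\right)^j\right]\frac{(-1)^j\sech^{(j)}(y)}{j!}.
\end{equation}

\subsection{Two Expansions of the Kernel}
The next lemma gives versions of \cite[Lemmas 5.8 and 5.10]{DO} for both parities. The first is useful for $x\lesssim\sqrt d$ and the second for $x\gtrsim\sqrt d$. Let $\Gamma$ be a Gamma variable of shape $d$. The density of $\Gamma/b_l$ is the entire function $g_l(y)=b_l^dy^{d-1}e^{-b_ly}/(d-1)!$.

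\begin{lemma}[Pole and Gamma Expansions]\label{lem:exp}
Define
\[
c_m(y)=(-1)^m\left(\frac{r(y)}{y+i\pi(m+\frac12)}\right)^d,\qquad
\chi_l(x)=\frac1\pi\int_{-\pi/2}^{\pi/2}\left(1+\frac{ia}x\right)^{d-1}e^{-ib_la}\,da .
\]
For $x,y>0$,
\begin{align}
\frac{r(y)^d}{r(x)^d}K(x,y)&=\frac1\pi\im\sum_{m\in\Z}c_m(y)\left[\frac{e^{i\pi F(x)}}{y-x+i\pi m}+\frac{e^{-i\pi F(x)}}{y+x+i\pi m}\right],\label{eq:pole}\\
\frac{y^{d-1}}{x^{d-1}}K(x,y)&=\sum_{l\ge1}g_l(y)\left[\chi_l(x)-\chi_l(-x)\right].\label{eq:gamma}
\end{align}
\end{lemma}
\begin{proof}
Let $z=x+i\pi/2$ and $\mathcal K(x,y)=\frac1\pi\sum_{j=0}^{d-1}\re(z^j)(-1)^j\sech^{(j)}(y)/j!$. Then $K(x,y)=\mathcal K(x,y)+(-1)^d\mathcal K(-x,y)$.

With $y_m=y+i\pi(m+\frac12)$ we have $\sech y=i\sum_m(-1)^m/y_m$, summed symmetrically. Differentiating and summing the geometric series in $j$ gives, for $x\ne y$,
\[
\mathcal K(x,y)=\frac1\pi\re\sum_m i(-1)^m\frac{1-(z/y_m)^d}{y-x+i\pi m}.
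\]
The terms with numerator $1$ add up to $i/\sinh(y-x)$, whose real part is zero. Since $F(-x)=d-F(x)$, this proves \eqref{eq:pole}, which is read by continuity at $x=y$.

Next, $\sech y=2\sum_l(-1)^{l-1}e^{-b_ly}$. Put $Q_l(z)=e^{-b_lz}\sum_{j<d}(b_lz)^j/j!$, so that $Q_l'=-g_l$. As $e^{b_lz}=i(-1)^{l-1}e^{b_lx}$,
\[
\mathcal K(x,y)=-\frac2\pi\sum_le^{b_l(x-y)}\im Q_l(z)=\sum_l\frac{e^{b_l(x-y)}}\pi\int_{-\pi/2}^{\pi/2}g_l(x+ia)\,da=\frac{x^{d-1}}{y^{d-1}}\sum_lg_l(y)\chi_l(x).
\]
This holds for real $x\neq0$ and proves \eqref{eq:gamma}.
\end{proof}

The right-hand sides of \eqref{eq:pole} and \eqref{eq:gamma} are conjugates of $K$, so both are kernels of the same DPP. Bernoulli's inequality and Stirling's formula give
\begin{equation}\label{eq:bounds}
|c_m(y)|\le\frac1{1+\pi^2m(m+1)\rho(y)},\qquad g_l(y)\le\frac{C\sqrt d}y\,e^{-c|b_ly-d|/\sqrt d}.
\end{equation}
In particular $|c_m(y)|\le C/m^2$ for $m\ne0$ and $y\le\sqrt d$. Write \eqref{eq:pole} as $K^0+K^1$, where $K^0$ is the term $m=0$. Substituting $x=\frac\pi2\cot(\pi F(x)/d)$ shows that
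\begin{equation}\label{eq:K0}
\frac{K^0(x,y)}{\sqrt{\rho(x)\rho(y)}}=S_d(F(x)-F(y))-S_d(F(x)+F(y)),\qquad S_d(u)=\frac{\sin\pi u}{d\sin(\pi u/d)}.
\end{equation}

\begin{lemma}[Comparison with a Projection]\label{lem:proj}
The kernel $K^0$ defines an orthogonal projection on $L^2(\R_+)$. On $(0,\sqrt d]^2$ we have $|K^1|\le C$. On any interval $I\subset(0,\sqrt d]$ of length at most one, $K^1$ has trace norm at most $C$.
\end{lemma}
\begin{proof}
We have $S_d(\xi-\xi')-S_d(\xi+\xi')=\frac4d\sum_j\sin(j\pi\xi/d)\sin(j\pi\xi'/d)$, summed over $0<j<d$ with $d-j$ odd. The functions $2d^{-1/2}\sin(j\pi\xi/d)$ in this sum are orthonormal on $(0,d/2)$, which gives the first claim. The second follows from \eqref{eq:bounds}. For the third, expand $(y\mp x+i\pi m)^{-1}$ in powers of $x-\inf I$. The $p$-th power contributes an operator of rank at most two and norm at most $Cm^{-2}\pi^{-p}$.
\end{proof}

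\subsection{Counting Statistics}
\begin{lemma}[Bernoulli Decomposition]\label{lem:bern}
For every $s>0$, $N(s)$ has the law of a sum of independent Bernoulli variables.
\end{lemma}
\begin{proof}
It suffices to show that the polynomial $\E\zeta^{N(s)}$ has no zero outside $(-\infty,0]$. Suppose $\zeta$ is such a zero. By \eqref{eq:density} and Andr\'eief's identity, there is a complex polynomial $p\ne0$ of degree less than $n$ such that $h(x)=p(x^2)\zeta^{\one_{x>s}}$ satisfies
\begin{equation}\label{eq:orth}
\int_0^\infty h(x)\,q(\sech^2x)\,w_d(x)\,dx=0\qquad\text{whenever }\deg q<n .
\end{equation}
Write $p=p_0p_1$, where $p_0$ is real, of degree $m$, and $p_1$ has no real zeros. Each linear factor of $p_1$ changes its argument by at most $\pi$ along $\R$. Follow the argument of $p_1(x^2)\zeta^{\one_{x>s}}$ and fill in the jump at $s$ by an arc of length $|\arg\zeta|<\pi$. The resulting continuous path has total variation less than $(n-m)\pi$.

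This variation is the integral over $\phi\in[0,\pi)$ of the number of visits to $\phi+\pi\Z$. So for some $\phi$ there are at most $n-m-1$ visits. Then $\im(e^{-i\phi}h)$ has finitely many zeros and at most $n-1$ changes of sign. As $\sech^2$ is strictly monotone on $\R_+$, there is a real $q$ of degree less than $n$ such that $q(\sech^2x)$ changes sign at exactly the same points. This contradicts \eqref{eq:orth}.
\end{proof}

\section{Scaling Limits}\label{sec:limits}
\subsection{Global Statistics}
Recall that $\kappa_k=k^2(n+1-k)/d^2$.

\begin{theorem}[Rigidity]\label{thm:rigid}
For all $d\ge2$, $k\le n$ and $y>0$,
\[
\PP(|\xi_k-k|>y)\le C\exp\left(-c\min\left\{y,\frac{y^2}{\log(2+\kappa_k)}\right\}\right).
\]
In particular, the Kolmogorov distance between $\frac1n\sum_k\delta_{\sigma_k}$ and $|\mathrm{Cauchy}(0,t/2)|$ is almost surely $O(\log d/d)$.
\end{theorem}

\subsection{Local Statistics}
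Let $S(u)=\sin(\pi u)/(\pi u)$ and, for $\tau>0$,
\begin{equation}\label{eq:Ktau}
K_\tau(u,v)=\sum_{j\in\Z}\frac{e^{-(v-j)^2/2\tau}}{\sqrt{2\pi\tau}}\int_{-1/2}^{1/2}e^{2\pi^2\tau a^2+2\pi i(u-j)a}\,da .
\end{equation}

\begin{theorem}[Singular Values at Every Index]\label{thm:local}
Let $d\to\infty$ and $k=k(d)\le n$.
\begin{enumerate}[label=(\roman*)]
\item If $k^2/d\to0$, then $(b_kx_k-d)/\sqrt d\dto N(0,1)$. For finitely many distinct indices in this range, the limits are independent.
\item If $k^2/d\to\tau\in(0,\infty)$, then $\sum_i\delta_{\xi_i-k+1/2}$ converges to the DPP with kernel $K_\tau$. Moreover $\xi_k-k+\frac12$ converges to a law $\nu_\tau$ which is not Gaussian.
\item If $k^2/d\to\infty$ and $n-k\to\infty$, then $\sum_i\delta_{\xi_i-k+1/2}$ converges to the DPP with kernel $S(u-v)$, and
\[
\frac{\pi\sqrt2\,(\xi_k-k)}{\sqrt{\log\kappa_k}}\dto N(0,1).
\]
\item Along $d$ of a fixed parity, $\sum_i\delta_{d/2-\xi_i}$ converges to the DPP on $\R_+$ with kernel $S(u-v)+(-1)^dS(u+v)$.
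\end{enumerate}
\end{theorem}
Part (iv) describes $\xi_k$ when $n-k$ is fixed. Thus every sequence of indices has a subsequence covered by the theorem.

\subsection{Proof of Global Statistics}
Put $\kappa(s)=\rho(s)\min(s,1)$, so that $\kappa(s)\asymp F(s)^2(d/2-F(s))/d^2$.

\begin{proposition}[Mean and Variance of the Counting Function]\label{prop:count}
Uniformly in $d$ and $s>0$,
\[
\E N(s)=F(s)+O(1),\qquad \sqrt{\Var N(s)}=\sqrt{\frac{\log(2+\kappa(s))}{2\pi^2}}+O(1).
\]
For $s\ge d$ we also have $\E N(s)\le Cd/s$.
\end{proposition}
\begin{proof}
\textbf{Part 1: The mean for $s\le\sqrt d$.}
We have $\E N(s)=n-\int_0^sK(x,x)\,dx$. By \eqref{eq:K0},
\[
\int_0^sK^0(x,x)\,dx=\frac d2-F(s)-\int_{F(s)}^{d/2}S_d(2\xi)\,d\xi,
\]
and the last integral is a uniformly bounded Dirichlet integral. It remains to integrate the terms $m\ne0$ of \eqref{eq:pole} on the diagonal.

Put $z_m=x+i\pi(m+\frac12)$. The first fraction gives $(-1)^m(z_0/z_m)^d/(i\pi m)$, and
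\[
\left(\frac{z_0}{z_m}\right)^d=\frac{z_0z_m}{i\pi md}\,\frac\partial{\partial x}\left(\frac{z_0}{z_m}\right)^d .
\]
Since $|z_0/z_m|^d\le C/m^2$ and $s\le\sqrt d$, integration by parts bounds its integral by $C/m^2$. The second fraction contributes $-1/(4x^2+\pi^2)$ for $m=-1$. For $m\ne0,-1$ it contributes at most $Cr(x)/(m^2d)$, by \eqref{eq:bounds}. The sum of all these integrals is bounded.

\textbf{Part 2: The mean for $s\ge\sqrt d$.}
By \eqref{eq:gamma}, $K(x,x)=\sum_l\frac1\pi\int_{-\pi/2}^{\pi/2}(1-e^{2ib_la})g_l(x+ia)\,da$. Integrate over $x>s$ and use $\int_{-\pi/2}^{\pi/2}e^{2ib_la}da=0$. For every $s>0$ this gives
\begin{equation}\label{eq:meanexact}
\E N(s)=\sum_{l\ge1}\left[\PP(\Gamma>b_ls)-\frac i\pi\int_{-\pi/2}^{\pi/2}(1-e^{2ib_la})\int_0^ag_l(s+ia')\,da'\,da\right].
\end{equation}
Here $|g_l(s+ia')|\le g_l(s)\exp(\pi^2d/8s^2)$. For $s\ge\sqrt d$, \eqref{eq:bounds} therefore yields
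\begin{equation}\label{eq:meantop}
\E N(s)=\E\#\{l:b_l<\Gamma/s\}+O(\sqrt d/s).
\end{equation}
This is $d/(2s)+O(1)=F(s)+O(1)$, and it is also at most $Cd/s$.

\textbf{Part 3: The variance for $s\le\sqrt d$.}
On $\R_+$ write $\one_{x\le s}=f(x)+g(x)$ with $f(x)=\min\{(s-x)_+,1\}$. The Poincar\'e inequality of Lemma \ref{lem:poincare} and the estimate of the mean give $\Var\sum f(x_k)\le C$.

The function $g$ is supported in $[s-\ell,s]$, where $\ell=\min(s,1)$. For a DPP the variance of $\sum g(x_k)$ is $\int g^2K(x,x)\,dx-\tr(gKgK)$. Hence Lemma \ref{lem:proj} gives
\[
\Var\sum g(x_k)=\iint_{0<x<y}(g(x)-g(y))^2K^0(x,y)^2\,dx\,dy+O(1).
\]
We have $|K^0(x,y)|\le C/|x-y|$, and the second term of $K^0$ is at most $C/(x+y)$. Each of the following steps therefore changes the square root of the integral by $O(1)$: restricting to $(s-\ell,s)\times(s,s+\ell)$, replacing $g(x)-g(y)=1-(s-x)$ by $1$ there, and dropping the second term of $K^0$.

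In the variables $u=F(x)-F(s)$ and $v=F(s)-F(y)$, what remains is $\iint S_d(u+v)^2\,du\,dv$ over a rectangle with a corner at the origin and sides comparable to $\kappa(s)$. On $[0,d/2]$ we have $S_d^2=S^2+O(d^{-2})$. So this integral is $\frac1{2\pi^2}\log(2+\kappa(s))+O(1)$.

\textbf{Part 4: The variance for $s\ge\sqrt d$.}
Now $\kappa(s)\le1$ and we must show that $V=\Var N(s)$ is bounded. Let $f(x)=\min\{(F(s)+1-F(x))_+,1\}$. Where $f'\ne0$ we have $|f'|=\rho\le C$, so Lemma \ref{lem:poincare} gives $\Var\sum f(x_k)\le C$. The difference $\sum f(x_k)-N(s)$ is nonnegative and has bounded mean. Hence $\E|N(s)-\E N(s)|\le C$. By Lemma \ref{lem:bern} the fourth central moment of $N(s)$ is at most $3V^2+V$. H\"older's inequality gives $V^3\le C(3V^2+V)$, so $V\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We have $\xi_k<F(s)$ if and only if $N(s)\ge k$. Take $F(s)=k\pm y$, the corresponding tail being empty if $k\pm y\notin(0,d/2)$. Then $\kappa(s)\le C\kappa_k(1+y)^3$, so $\Var N(s)\le C\log(2+\kappa_k)+Cy$. Lemma \ref{lem:bern}, Proposition \ref{prop:count} and Bernstein's inequality give the tail bound. Taking $y=C\log d$ and applying the Borel--Cantelli lemma gives the last statement, since $2F(\pi\sigma/t)/d$ is the tail function of the limit law.
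\end{proof}

\subsection{Proof of Local Statistics}
We use that locally uniform convergence of kernels implies convergence of the DPPs, together with the moments of bounded, compactly supported linear statistics.

\begin{proof}[Proof of Theorem \ref{thm:local}]
\textbf{Part (i).}
Let $s_\pm=d/(2k\mp\frac12)$. As $k^2/d\to0$, we have $\Gamma/s_\pm-(2k\mp\frac12)\to0$ in $L^2$. So \eqref{eq:meantop} gives $\E N(s_\pm)=k+o(1)$. Let $f$ rise linearly from $0$ at $s_-$ to $1$ at $s_+$, and be constant elsewhere. On $[s_-,s_+]$ we have $f'\asymp\rho\asymp k^2/d$, so $\Var\sum f(x_i)\to0$ by Lemma \ref{lem:poincare}. Both $\sum f(x_i)$ and $N(d/2k)$ lie between $N(s_+)$ and $N(s_-)$. Thus $N(d/2k)-k\to0$ in $L^1$. The same holds for $k-1$, with $N(\infty)=0$.

For $s=(d+y\sqrt d)/b_k$ with $y$ fixed, it follows that $\E N(s)=k-1+\PP(x_k>s)+o(1)$. On the other hand, \eqref{eq:meantop} gives $\E N(s)=k-1+\PP(\Gamma>d+y\sqrt d)+o(1)$. This proves the Gaussian limit.

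For independence, fix $T$ and let $I_k=\{x:|b_kx-d|\le T\sqrt d\}$. On $I_k$ we have $(1\pm ia/x)^{d-1}=e^{\pm ib_ka}+o(1)$, so $\chi_l(x)-\chi_l(-x)=\delta_{kl}+o(1)$ uniformly in $l$. Also $\sum_{l\ne k}\int_{I_k}g_l\to0$ by \eqref{eq:bounds}. For distinct $k_1,\dots,k_p$, the $p$-point correlation function on $\prod I_{k_i}$ therefore differs from $\prod g_{k_i}$ by $o(1)$ in $L^1$. It dominates the joint density of $x_{k_1},\dots,x_{k_p}$. So every joint limit law is dominated by the product Gaussian law, and hence equals it.

\textbf{Part (ii).}
Let $F(x)=k-\frac12+u$ and $F(y)=k-\frac12+v$ with $u,v$ bounded, and let $l=k+j$. Then $(d-1)/x=b_k+2u+o(1)$ and $d/x^2\to4\tau$. For fixed $j$, uniformly in $u,v$ and $|a|\le\pi/2$,
\begin{equation}\label{eq:critterms}
\frac{g_l(y)}{\rho(y)}\to\frac{e^{-(v-j)^2/2\tau}}{\sqrt{2\pi\tau}},\qquad
\left(1+\frac{ia}x\right)^{d-1}e^{-ib_la}\to e^{2\tau a^2+2i(u-j)a}.
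\end{equation}
Also $\chi_l(-x)\to0$ by the Riemann--Lebesgue lemma. By \eqref{eq:bounds} the $l$-th term of \eqref{eq:gamma} is at most $Ce^{-c|j|}$. So the kernel in the variables $u,v$ converges locally uniformly to $K_\tau$.

To follow the labels, fix $u$ and let $F(s)=k-\frac12+u$. Subtract $\one_{l\le k}$ from the $l$-th term of \eqref{eq:meanexact}. The result is at most $Ce^{-c|l-k|}$ in modulus. For fixed $l-k$ it converges, by the central limit theorem, \eqref{eq:critterms} and the Riemann--Lebesgue lemma. Hence $\E N(s)-k$ converges.

For $T\ge1$ let $f_T(x)=\min\{(F(s)+T-F(x))_+/T,1\}$. Lemma \ref{lem:poincare} gives $\limsup_d\Var\sum f_T(x_i)\le C/T$. The difference $\sum f_T(x_i)-N(s)$ is a compactly supported statistic of the local process, so it converges in law and in mean value. Letting $T\to\infty$ shows that $N(s)-\E N(s)$ converges in law. Therefore $\PP(\xi_k-k+\frac12<u)=\PP(N(s)\ge k)$ converges to a limit depending only on $\tau$ and $u$. Theorem \ref{thm:rigid} gives tightness, so $\nu_\tau$ exists.

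The same limit holds for each index $k+j$. Summing over $j$, which Theorem \ref{thm:rigid} allows, shows that the periodisation of $\nu_\tau$ has density $K_\tau(u,u)$. For integers $m\ne0$ we get
\[
\int e^{2\pi imu}\,\nu_\tau(du)=\int_{-1/2}^{1/2}e^{2\pi^2\tau(a^2-(a+m)^2)}\,da=e^{-2\pi^2\tau m^2}\,\frac{\sinh(2\pi^2\tau m)}{2\pi^2\tau m}.
\]
This is not of the form $e^{-cm^2}$, so $\nu_\tau$ is not Gaussian.

\textbf{Parts (iii) and (iv).}
Here $x\le\sqrt d$ for large $d$ and $\rho\to\infty$. By Lemma \ref{lem:proj}, $K^1$ disappears after rescaling. The limit kernels are read off from \eqref{eq:K0}, using $S_d(d-u)=-(-1)^dS_d(u)$ and $|S_d(u)|\le1/\min(u,d-u)$.

In case (iii) we have $\kappa_k\to\infty$ and $\kappa_k\le\min(k,n+1-k)$. Fix $y$ and take $F(s)=k+y\sqrt{(\log\kappa_k)/2\pi^2}$. Then $\kappa(s)\asymp\kappa_k$. By Lemma \ref{lem:bern}, Proposition \ref{prop:count} and Lindeberg's theorem, $\PP(\xi_k<F(s))=\PP(N(s)\ge k)$ converges to the standard normal distribution function at $y$.
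\end{proof}

\section{Joint Limits of L\'evy's Area and Brownian Motion}\label{sec:joint}
Let $W$ be a GUE matrix of size $2L+1$ with $\E|W_{ij}|^2=1$. Let $\lambda_i$ and $\phi_i$ be the eigenvalues and unit eigenvectors of $\diag(-L,\dots,L)+\sqrt\tau\,W$, and define
\[
\mathcal W_{\tau,L}=\sum_i\left|\langle\phi_i,(1,\dots,1)\rangle\right|^2\delta_{\lambda_i}.
\]

\begin{theorem}[Singular Planes and the Brownian Increment]\label{thm:joint}
Let $d\to\infty$ and $k=k(d)\le n$.
\begin{enumerate}[label=(\roman*)]
\item If $k^2/d\to0$, then $\|P_k-\Pi_k\|\to0$ and $\widehat u_k\to1$ in probability.
\item In the vague topology, $\mathcal W_{\tau,L}$ converges in law as $L\to\infty$ to a random measure $\mathcal W_\tau$. If $k^2/d\to\tau\in(0,\infty)$, then
\[
\sum_i\widehat u_i\,\delta_{\xi_i-k+1/2}\dto\mathcal W_\tau .
\]
\item If $k^2/d\to\infty$, then $\|P_k\Pi_k\|\to0$ in probability. For fixed $m$, the conditional law of $(\widehat u_{k-m},\dots,\widehat u_k)$ given $\bA_t$ converges in probability to that of independent exponential variables with mean one.
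\end{enumerate}
\end{theorem}

The proof starts from a symmetry. Multiply the $Z_j$ on the right by independent uniform elements of $SO(2)$. This preserves their joint law and leaves every $Z_jJZ_j^\top$ and $Z_jZ_j^\top$ unchanged. When convenient we may therefore replace $\beta$ by
\begin{equation}\label{eq:phases}
\sum_jb_j^{-1}Z_j\theta_j,
\end{equation}
where the $\theta_j$ are uniform on the unit circle, independent of each other and of the $Z_j$. Given the $Z_j$, this is a sum of independent centred vectors with covariance $M/2$. We first compute $M$ on nearby singular planes, and then find how many terms contribute.

We will use the following identity, obtained by integration by parts. For smooth even $\varphi$ with $\varphi'(y)=O(1/y)$,
\begin{equation}\label{eq:ibp}
\tfrac12\tr\varphi(H)=\int_0^\infty\varphi\rho\,dy+\int_0^\infty\varphi'\,(N-F)\,dy .
\end{equation}
Note that $\rho/d$ is the density on $\R$ of the Cauchy law with scale $\pi/2$.

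\subsection{The Conditional Covariance}
\begin{proposition}[The Covariance is Locally Scalar]\label{prop:que}
Let $x=x(d)\in[0,2d]$ and $\varepsilon_d\to0$. Let $P$ be the sum of the $P_i$ with $|x_i-x|\le\varepsilon_dr(x)$. Then $\|P(2\rho(x)M-I)P\|\to0$ in probability.
\end{proposition}
\begin{proof}
We show that one exceptional vector would produce a set of exceptional approximate singular vectors whose volume is exponentially larger than its mean. Write $r=r(x)$. For $\Psi\in\R^{d\times2}$ put
\[
\mathcal L\Psi=A\Psi-x\Psi J,\qquad \widehat M(\Psi)=dr^{-2}\,\Psi^\top M\Psi .
\]
Fix $\varepsilon>0$, and then a much smaller $\delta>0$. Constants $c,C,C_0$ depend on neither, and $d$ is taken large depending on both. Let $\mathcal N$ be the set of symmetric $2\times2$ matrices $V$ with $C_0^{-1}\le V\le C_0$ and $\|V-I\|\ge\varepsilon$. Define
\[
\mathcal B=\left\{\Psi:\ \|\Psi^\top\Psi-I\|\le3\delta,\ \ |\mathcal L\Psi|\le(1+\delta)\delta^2r,\ \ \widehat M(\Psi)\in\mathcal N\right\}.
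\]

\textbf{Part 1: A lower bound for the volume.}
Work on the event of Lemma \ref{lem:apriori}. Suppose a real unit vector $p$ in the range of $P$ has $|2\rho(x)p^\top Mp-1|>2\varepsilon$. The matrix $U=[p,-A(A^\top A)^{-1/2}p]$ has orthonormal columns. It satisfies $|\mathcal LU|\le2\varepsilon_dr$, $c\le\widehat M(U)\le C$ and $\|\widehat M(U)-I\|>2\varepsilon$. Consider the ellipsoid
\[
\mathcal E=\{\Phi:|\mathcal L\Phi|^2+\delta^2r^2|\Phi|^2\le\delta^4r^2\}.
\]
For $\Phi\in\mathcal E$ we have $|\Phi|\le\delta$ and $|A\Phi|\le2\delta r$, so $\|\widehat M(\Phi)\|\le C\delta^2$ by Lemma \ref{lem:apriori}. Hence $U+\mathcal E\subset\mathcal B$, for a suitable $C_0$.

Identify $\Phi=[\Phi_1,\Phi_2]$ with $\Phi_1+i\Phi_2\in\C^d$. Then $\mathcal L$ becomes $A-ix$. As the spectrum of $H$ is symmetric,
\[
\vol\mathcal E=\frac{\pi^d}{d!}\,\frac{(\delta^2r)^{2d}}{|\det(H-w)|^2},\qquad w=x+i\delta r .
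\]
Apply \eqref{eq:ibp} to $\varphi(y)=\log|y^2-w^2|$. The first integral is $d\log|w+i\pi/2|\le d\log r+\delta d$. By Proposition \ref{prop:count}, $\E|N-F|(y)\le C\min(\sqrt{\log d},\,d/y)$, so the second is $O_P(\log^{3/2}d)$. Thus, outside an event of probability $o(1)$, the existence of $p$ implies
\begin{equation}\label{eq:vollower}
\vol\mathcal B\ge\frac{\pi^d}{d!}\,\delta^{4d}e^{-3\delta d}.
\end{equation}

\textbf{Part 2: The expected volume.}
Cover $\mathcal N$ by finitely many $\delta$-balls with centres in $\mathcal N$. Fix a centre $V$, and let $y_1,y_2$ be the eigenvalues of $V^{-1/2}$. Fix $\Psi$ with $\|\Psi^\top\Psi-I\|\le3\delta$, and now put $U=\Psi(\Psi^\top\Psi)^{-1/2}$ and $U^\top AU=\alpha J$. If $\Psi\in\mathcal B$ and $\widehat M(\Psi)$ lies in the ball around $V$, then
\[
\text{(a)}\quad|\alpha-x|\le C\delta r,\ \ \|\widehat M(U)-V\|\le C\delta;\qquad\qquad
\text{(b)}\quad|(I-UU^\top)AU|\le(1+C\delta)\delta^2r .
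\]
The matrices $U^\top Z_j$ determine whether (a) holds. Given them, $(I-UU^\top)AU$ has $d-2$ independent Gaussian rows with covariance $U^\top MU$, in an orthonormal basis of the complement of the range of $U$. Multiplying the maximal density by the volume of the ball, we find that on (a) the conditional probability of (b) is at most
\begin{equation}\label{eq:probb}
\frac{\pi^{d-2}(\delta^2r)^{2d-4}}{(d-2)!}\left(\frac{d\,y_1y_2}{2\pi r^2}\right)^{d-2}e^{C\delta d}\le\delta^{4d}\left(\frac{e\,y_1y_2}2\right)^de^{C'\delta d}.
\end{equation}

We bound the probability of (a) by exponential tilting. Let $\Lambda=(d/r)^2V^{-1}$, with eigenvalues $\lambda_i=(dy_i/r)^2$, and let
\[
(h,v)=\frac{d(y_1+y_2)}{r^2}\left(x,\frac\pi2\right).
\]
Define $\zeta_1,\zeta_2$ by $\zeta_1+\zeta_2=v$ and $\zeta_1\zeta_2=\sqrt{\lambda_1\lambda_2}$. They are positive, or complex conjugates with positive real part. Since $h^2+v^2=(\sqrt{\lambda_1}+\sqrt{\lambda_2})^2$,
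\[
\left(1+\frac{\lambda_1}{b_j^2}\right)\left(1+\frac{\lambda_2}{b_j^2}\right)-\frac{h^2}{b_j^2}=\left(1+\frac{\zeta_1^2}{b_j^2}\right)\left(1+\frac{\zeta_2^2}{b_j^2}\right)>0 .
\]
The Gaussian integral over the four entries of $U^\top Z_j$ in the next expectation is the reciprocal of this number. Multiplying over $j$ gives
\[
\E\exp\left(h\alpha-\tfrac12\tr\Lambda U^\top MU\right)\le\frac1{\cosh(\pi\zeta_1/2)\cosh(\pi\zeta_2/2)}\le\frac1{\sinh^2(\pi v/4)}\le Cd^2e^{-\pi v/2},
\]
where the last step uses $v\ge c/d$. On (a) the exponent is at least $hx-d-C\delta d$, and $hx+\pi v/2=d(y_1+y_2)$. So (a) has probability at most $\exp(d(1-y_1-y_2)+C\delta d)$.

Combine this with \eqref{eq:probb}. The admissible $\Psi$ lie in the ball $|\Psi|^2\le2+6\delta$, of volume $\pi^d(2+6\delta)^d/d!$. Therefore
\[
\E\vol\mathcal B\le\frac{\pi^d}{d!}\,\delta^{4d}\exp\left(d\max_{V\in\mathcal N}\sum_{i=1}^2(1+\log y_i-y_i)+C\delta d\right).
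\]
The maximum is negative, because $\mathcal N$ is compact and does not contain $I$, and it does not depend on $\delta$. For small $\delta$, Markov's inequality shows that \eqref{eq:vollower} has exponentially small probability.
\end{proof}

\subsection{Resolvent Estimates}
Let $w=x+i\eta$ with $x\ge0$ and $\eta>0$. Put
\[
R=(w-H)^{-1},\qquad \sm=\tr R,\qquad \sm_0=\frac d{w+i\pi/2}.
\]
Lemma \ref{lem:bern} and Proposition \ref{prop:count} give $\|N(y)-F(y)\|_{L^4}\le C\sqrt{\log(2+\rho(y))}$. Also $\rho(y)\le C\rho(x)(1+|x-y|)^2$. So \eqref{eq:ibp} with $\varphi(y)=(w-y)^{-1}+(w+y)^{-1}$ yields
\begin{equation}\label{eq:locallaw}
\|\sm-\sm_0\|_{L^4}\le C\eta^{-1}\sqrt{\log(2+\rho(x)+\eta)} .
\end{equation}

Let $D_j=ib_jJ$. Its eigenvalues are $\pm b_j$, and $H=\sum_jZ_jD_j^{-1}Z_j^\top$. Let $R_j$ be the resolvent of $H$ with the $j$-th term removed, and set $T_j=Z_j^\top R_jZ_j$ and $G_j=(D_j-T_j)^{-1}$. The Woodbury formula gives $Z_j^\top RZ_j=D_jG_jD_j-D_j$. Hence
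\begin{equation}\label{eq:woodbury}
\eta\,b_j^{-2}|RZ_j|^2=|\im\tr G_j|,\qquad \tr(Z_jD_j^{-1}Z_j^\top R)=\tr(D_jG_j)-2 .
\end{equation}
Removing one term changes the trace of the resolvent by at most $2/\eta$. Moreover $Z_j$ is independent of $R_j$, and $\eta|R_j|^2=|\im\tr R_j|$. The fourth moment bound for Gaussian quadratic forms now gives
\begin{equation}\label{eq:quad}
\|T_j-\sm I\|_{L^4}\le C\left(\eta^{-1}\|\im\sm\|_{L^2}\right)^{1/2}+C\eta^{-1}.
\end{equation}

Finally, let $\mu\in\C$, and put $\Delta_j=\|T_j-\mu I\|$ and $\delta_j=\min_\pm|\mu\pm b_j|$. On the event $\Delta_j\le\delta_j/2$, the resolvent identity and \eqref{eq:woodbury} give
\begin{equation}\label{eq:mode}
\|G_j-(D_j-\mu)^{-1}\|\le\frac{2\Delta_j}{\delta_j^2},\qquad
b_j^{-2}|RZ_j|^2\le\frac{C(|\im\mu|+\Delta_j)}{\eta\,\delta_j^2}.
\end{equation}
Statements \eqref{eq:woodbury}--\eqref{eq:mode} remain true if finitely many other terms are first removed from $H$. If $P$ is a sum of projections $P_i$ with $|x_i-x|\le\eta$, the spectral theorem gives
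\begin{equation}\label{eq:window}
|PZ_j|^2\le4\eta^2|RZ_j|^2 .
\end{equation}

\subsection{Below and Above the Transition}
\begin{proof}[Proof of Theorem \ref{thm:joint}(i)]
Take $x=d/b_k$ and $\rho=\rho(x)\sim b_k^2/(2d)$, so $\rho\to0$. Take $\eta=\rho^{-3/4}$ and $\mu=\sm_0$. Then $\eta=o(x)$ and $\sm_0=b_k+O(\rho\eta)=b_k+o(1)$. So $\delta_j\ge|j-k|$ for large $d$. By \eqref{eq:locallaw} and \eqref{eq:quad}, $\|\Delta_j\|_{L^4}\le C\sqrt\rho$. A union bound shows that \eqref{eq:mode} holds for all $j\ne k$ with probability $1-o(1)$. By Theorem \ref{thm:local}(i), $x_k-x=O_P(\rho^{-1/2})=o_P(\eta)$. Hence \eqref{eq:window} gives, with probability $1-o(1)$,
\begin{equation}\label{eq:loc}
\rho\sum_{j\ne k}b_j^{-2}|P_kZ_j|^2\le C\rho\eta\sum_{j\ne k}\frac{\rho\eta+\Delta_j}{(j-k)^2}=O_P(\sqrt\rho).
\end{equation}
Proposition \ref{prop:que} now shows that $d^{-1}P_kZ_kZ_k^\top P_k=P_k+o_P(1)$. Since $d^{-1}Z_kZ_k^\top=\Pi_k+o_P(1)$ and both projections have rank two, $\|P_k-\Pi_k\|\to0$.

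By \eqref{eq:loc}, the terms $j\ne k$ of \eqref{eq:phases} contribute $o_P(1)$ to $\sqrt{2\rho}\,P_k\beta$. The norm of the term $j=k$ tends to one. As $\rho(x_k)/\rho\to1$, we get $\widehat u_k\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joint}(iii)]
Take $x=F^{-1}(k-\frac12)$, so that $\rho=\rho(x)\asymp k^2/d\to\infty$, and let $P=P_{k-m}+\dots+P_k$. By Theorem \ref{thm:rigid}, the corresponding singular values are $x+O_P(\rho^{-1}\sqrt{\log\rho})$.

Fix $\eta\in(0,1)$ and take $\mu=\sm_0$. Then $\delta_j\ge|\im\sm_0|\asymp\rho$ and $\sum_j\delta_j^{-4}\le C\rho^{-3}$. By \eqref{eq:locallaw} and \eqref{eq:quad}, $\|\Delta_j\|_{L^4}\le C_\eta\sqrt\rho$. So $\Delta_j\le\delta_j/2$ for all $j$ with probability $1-O(1/\rho)$. Then \eqref{eq:mode} and \eqref{eq:window} give $\rho\,b_j^{-2}|PZ_j|^2\le C\eta$ for all $j$, with $C$ independent of $\eta$. Hence
\begin{equation}\label{eq:deloc}
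\sup_j\rho\,b_j^{-2}|PZ_j|^2\to0\quad\text{in probability}.
\end{equation}
For $j=k$ this says $|PZ_k|^2=o_P(d)$, so $\|P_k\Pi_k\|\to0$.

Now use \eqref{eq:phases} and condition on the $Z_j$, which determine $\bA_t$. The vector $2\sqrt\rho\,P\beta$ is a sum of independent centred vectors in a space of dimension $2m+2$. They are uniformly small by \eqref{eq:deloc}. Their total covariance is $2\rho PMP=P+o_P(1)$ by Proposition \ref{prop:que}. By Lindeberg's theorem, the conditional law converges to the standard Gaussian law. Since $\widehat u_i=(\frac12+o_P(1))|2\sqrt\rho\,P_i\beta|^2$, the claim follows.
\end{proof}

\subsection{At the Transition}
\begin{proof}[Proof of Theorem \ref{thm:joint}(ii)]
We show that only Fourier planes with index near $k$ matter. Fix $\omega\in\C$ with $\eta=\im\omega\ge10$, and put $w=d/b_k+\omega$. Then $|w|\asymp k\asymp\sqrt d$ and $d/w=b_k+O(1)$. By \eqref{eq:locallaw}, $\|\sm-b_k\|_{L^4}\le C$. Here constants may depend on $\omega$ and $\tau$.

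Let $\cS=\{j:|j-k|\le L\}$. Split $H=H_\cS+H'$ and $\beta=\beta_\cS+\beta'$ according to whether $j\in\cS$. Primes denote quantities formed from $H'$. We let $d\to\infty$ first and $L\to\infty$ afterwards, and $O_P$ refers to this order of limits.

\textbf{Part 1: The distant terms.}
We claim that
\begin{equation}\label{eq:distant}
|\sm'-d/w|+|R'\beta'|^2=O_P(L^{-1/2}).
\end{equation}
We have $|\sm'-\sm|\le(4L+2)/\eta\le3L/5$. So $|\sm'-b_k|\le L$ with probability tending to one. Apply \eqref{eq:quad} and \eqref{eq:mode} to $H'$ with $\mu=\sm'$. For $j\notin\cS$ we have $\delta_j'\ge|j-k|$ on the event just described, and $\|\Delta_j'\|_{L^4}\le C\sqrt L$. So \eqref{eq:mode} holds for all $j\notin\cS$, outside a further event of probability at most $C/L$.

Expand $w\sm'-d=\tr(H'R')$ by \eqref{eq:woodbury}. The terms of $H'$ with $j>d^4$ have a sum of Hilbert--Schmidt norm $O_P(1/d)$, so they contribute $o_P(1)$. Thus
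\[
w\sm'-d=\sm'\sum_{j\notin\cS}\left(\frac1{b_j-\sm'}-\frac1{b_j+\sm'}\right)+O\Bigg(\sum_{j\notin\cS,\ j\le d^4}\frac{b_j\Delta_j'}{(j-k)^2}\Bigg)+o_P(1).
\]
The second sum has mean at most $C\sqrt L\,(k/L+\log d)$. With $y=\sm'-b_k$, the first sum equals
\[
\sum_{l>L}\frac{2y}{4l^2-y^2}+\sum_{j\in\cS}\frac1{b_j+\sm'}=O\left(\frac{|y|}L+\frac Lk\right).
\]
Divide by $w$ and use $|y|\le|\sm'-d/w|+C$. This gives the bound on $\sm'-d/w$.

By \eqref{eq:phases}, the conditional mean of $|R'\beta'|^2$ is $\frac12\sum_{j\notin\cS}b_j^{-2}|R'Z_j|^2$. This is $O_P(L^{-1/2})$ by \eqref{eq:mode}, since now $\im\sm'=O_P(1)$. This proves \eqref{eq:distant}.

Let $\Xi=R'H'=wR'-I$. Then $\tr\Xi=w(\sm'-d/w)$ and
\[
|w|^{-2}|\Xi|^2=-\eta^{-1}\im(\sm'-d/w)-2\re\frac{\sm'-d/w}{\overline w}.
\]
Therefore
\begin{equation}\label{eq:Xi}
|\Xi|^2+|\tr\Xi|^2=O_P(dL^{-1/2}).
\end{equation}

\textbf{Part 2: Removing the distant terms.}
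Let $q=(w-H_\cS)^{-1}\beta_\cS$ and $p=R'\beta'+\Xi q$. The resolvent identity gives
\begin{equation}\label{eq:difference}
R\beta-q=R(\beta'+H'q)=p+RH_\cS\,p .
\end{equation}
The family $(Z_j)_{j\in\cS}$ is independent of $(H',\beta')$. Its law is unchanged if all its members are multiplied on the left by one Haar-distributed $Q\in O(d)$, which replaces $q$ by $Qq$. For unit vectors $a,a'$, the second and fourth moments of $Q$ give
\[
\E_Q|\Xi Qa|^2\le\frac{C|\Xi|^2}d,\quad
\E_Q|(Qa)^\top R'\beta'|^2\le\frac{C|R'\beta'|^2}d,\quad
\E_Q|(Qa)^\top\Xi Qa'|^2\le\frac{C(|\Xi|^2+|\tr\Xi|^2)}{d^2}.
\]
With probability tending to one, $|Z_j|^2\le3d$ for all $j\in\cS$. Put $a_j=(1+|j-k|)^{3/4}$. Then \eqref{eq:distant} and \eqref{eq:Xi} give
\begin{equation}\label{eq:p}
|p|^2+\sum_{j\in\cS}a_j^{-1}|Z_j^\top p|^2=O_P(L^{-1/4})(1+|q|^2).
\end{equation}

For the full matrix $H$ take $\mu=\sm_0$, so that $\|\Delta_j\|_{L^4}\le C$. For large $T$, \eqref{eq:mode} holds for all $|j-k|>T$ with probability at least $1-C/T^3$. Each remaining $j$ satisfies $b_j^{-2}|RZ_j|^2\le|Z_j|^2/(b_j\eta)^2=O_P(1)$. Hence
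\begin{equation}\label{eq:weights}
\sum_{j\ge1}a_jb_j^{-2}|RZ_j|^2=O_P(1).
\end{equation}
By \eqref{eq:phases} this implies $|R\beta|=O_P(1)$. Now $|RH_\cS\,p|\le\sum_{j\in\cS}b_j^{-1}|RZ_j||Z_j^\top p|$. So \eqref{eq:difference}--\eqref{eq:weights} and the Cauchy--Schwarz inequality give $|R\beta-q|=O_P(L^{-1/8})(1+|q|)$. It follows that
\begin{equation}\label{eq:approx}
|R\beta|^2-|q|^2=O_P(L^{-1/8}).
\end{equation}

\textbf{Part 3: The nearby terms.}
Fix $L$. Let $Z$ be the matrix with blocks $Z_j$, $j\in\cS$, and let $D=\bigoplus_{j\in\cS}D_j$. Write $\beta_\cS=Zv$ and $\Sigma=Z^\top Z=dI+\sqrt d\,W_d$. On the range of $Z$, the pair $(H_\cS,\beta_\cS)$ is unitarily equivalent to $(\Sigma^{1/2}D^{-1}\Sigma^{1/2},\Sigma^{1/2}v)$, and
\[
\Sigma^{1/2}D^{-1}\Sigma^{1/2}=dD^{-1}+\tfrac{\sqrt d}2\left(W_dD^{-1}+D^{-1}W_d\right)+o_P(1),\qquad \Sigma^{1/2}v=\sqrt d\,v+o_P(1).
\]
The negative eigenvalues of $dD^{-1}$ are at distance of order $\sqrt d$ from $w$, and the perturbation is $O_P(1)$. So only the positive spectral subspace of $D$ contributes to the limit of $|q|^2$.

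This subspace is spanned by the vectors $(i,1)/\sqrt2$ in each block. By the central limit theorem, the compression of $W_d$ to it converges to the GUE matrix $W$. Moreover $d/b_{k+l}-d/b_k\to-l/(2\tau)$ and $\sqrt d/b_{k+l}\to1/(2\sqrt\tau)$, and each coordinate of $\sqrt d\,v$ converges to $(8\tau)^{-1/2}$. Since $W$ and $-W$ have the same law,
\begin{equation}\label{eq:finite}
|q|^2\dto\frac1{8\tau}\int\frac{\mathcal W_{\tau,L}(du)}{|\omega+u/2\tau|^2},
\end{equation}
jointly for finitely many $\omega$.

\textbf{Part 4: Convergence of the measures.}
Let $\mathcal V_d$ be $8\tau$ times the spectral measure of $-2\tau(H-d/b_k)$ at $\beta$. Then $|R\beta|^2$ is the right-hand side of \eqref{eq:finite} with $\mathcal V_d$ in place of $\mathcal W_{\tau,L}$. By \eqref{eq:approx}, the joint laws on the right of \eqref{eq:finite} form a Cauchy sequence in $L$ for the Prokhorov metric, and the joint laws of $|R\beta|^2$ converge to its limit.

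Divide the measures by $1+u^2$ and regard them as finite measures on the compact space $\R\cup\{\infty\}$. The integrals in \eqref{eq:finite} are continuous functionals of these measures, each comparable to the total mass. For $\omega$ in a countable dense subset of $\{\im\omega\ge10\}$ they determine the measure, by uniqueness of Poisson integrals. Hence $\mathcal W_{\tau,L}$ and $\mathcal V_d$ converge in law, vaguely on $\R$, to a common limit $\mathcal W_\tau$.

Finally, on any compact set and for large $d$, the atoms of $\mathcal V_d$ lie at $-2\tau(x_i-d/b_k)=\xi_i-k+\frac12+o(1)$. Their masses are $4\tau|P_i\beta|^2=(1+o(1))\widehat u_i$. This completes the proof.
\end{proof}

\section{Conclusion and Future Directions}\label{sec:end}
The parameter $k^2/d$ governs the singular values of L\'evy's area, its singular planes and its coupling to the Brownian increment. Three questions are not settled here.
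\begin{description}
\item[Fixed Dimension] We have no closed formula for the joint density of $(B_t,\bA_t)$ when $d\ge3$ is fixed.
\item[Maximal Deviation] Theorem \ref{thm:rigid} bounds $\max_k|\xi_k-k|$ by a multiple of $\log d$. We do not prove a matching lower bound.
\item[Dynamics] All our limits are at a fixed time. It would be interesting to find the corresponding limits of the particle system for $(\sigma_k,u_k)$ in \cite[Section 3]{DO}.
\end{description}

\appendix
\section{Auxiliary Results}\label{app}
Both lemmas follow from the series \eqref{eq:series} and use none of the results proved above.

\begin{lemma}[Comparison of $M$ and $H^2$]\label{lem:apriori}
With probability at least $1-Ce^{-cd}$,
\[
c\,(I+H^2)\le dM\le C\,(I+H^2).
\]
\end{lemma}
\begin{proof}
We may assume that $d$ is large. Let $m=\lfloor d/8\rfloor$, and let $A_>$ and $M_>$ be the parts of $A$ and $M$ with $j>m$. For real orthonormal $p,q$,
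\[
\E\exp\left(m\,p^\top A_>q\right)=\E\exp\left(\tfrac12m^2p^\top M_>p\right)=\prod_{j>m}\left(1-m^2/b_j^2\right)^{-1}\le e^{Cd}.
\]
By skew-symmetry, the first bound extends to all unit $p,q$. Markov's inequality and a net of the sphere give $\|A_>\|\le C$ and $\|M_>\|\le C/d$ with the required probability.

For $a\ge a'$, the singular values of an $a\times a'$ standard Gaussian matrix lie within $\sqrt{a'}+y$ of $\sqrt a$ with probability at least $1-2e^{-y^2/2}$, by \cite[Theorem II.13]{DS}. So we may also assume that the singular values of $Z=[Z_1,\dots,Z_m]$ and of $[Z_1,\dots,Z_{2d}]$ are comparable to $\sqrt d$. The second matrix gives $M\ge c/d$.

For a unit vector $\psi\in\C^d$, put $f=(b_j^{-1}JZ_j^\top\psi)_{j\le m}$. Then $Zf=A\psi-A_>\psi$ and $\psi^*M\psi=|f|^2+\psi^*M_>\psi$. Since $|Zf|\asymp\sqrt d\,|f|$, both inequalities follow.
\end{proof}

\begin{lemma}[Poincar\'e Inequality]\label{lem:poincare}
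For every Lipschitz function $f$ on $\R_+$,
\[
\Var\sum_kf(x_k)\le C\,\E\sum_k\frac{f'(x_k)^2}{\rho(x_k)}+Ce^{-cd}\sup|f'|^2 .
\]
\end{lemma}
\begin{proof}
Extend $f$ evenly and set $f'(0)=0$. Up to a constant, the sum equals $\frac12\tr f(H)$. This is a Lipschitz function of $A$, whose law is absolutely continuous, so the chain rule applies. Its gradient with respect to $Z_j$ has norm at most $b_j^{-1}|f'(H)Z_j|$. The Gaussian Poincar\'e inequality therefore bounds the variance by $\E\tr(f'(H)^2M)$.

On the event of Lemma \ref{lem:apriori}, this trace is at most $C\sum_kf'(x_k)^2/\rho(x_k)$. On the complement, bound it by $\sup|f'|^2\tr M$, and use the Cauchy--Schwarz inequality with $\E(\tr M)^2\le Cd^2$.
\end{proof}

\end{document}
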